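\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\renewcommand{\S}{\mathbb S}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mR}{\mathcal R}
\newcommand{\mS}{\mathcal S}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\Area}{\mathrm{Area}}

\title{Rotating waves on a capillary drop:\\ global branches and arbitrary angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

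\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study rotating traveling waves of a 3-dimensional, incompressible, irrotational drop with surface tension, beyond the nearly spherical regime. We prove that every eigenvalue of the linearized problem, whatever its multiplicity, is the starting point of a global piecewise analytic curve of such waves. The curve is not a loop: along it the angular velocity diverges or the unit normals lose equicontinuity, and in both cases the shapes do not remain in any compact family of smooth domains. By a second construction we prove that every nonzero angular momentum is carried by infinitely many rotating waves of given volume, each bounded by a smooth embedded sphere.

\tableofcontents

\section{Introduction and main results}

A drop of ideal liquid of unit density, with capillarity coefficient $\sigma_0>0$, evolves according to
\begin{equation}\label{euler}
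\begin{aligned}
&\pa_tu+u\cdot\grad u+\grad p=0,\quad \operatorname{div}u=0 &&\text{in }\Om_t\subset\R^3,\\
&p=\sigma_0H_{\Om_t},\quad V_t=u\cdot\nu &&\text{on }\pa\Om_t.
\end{aligned}
\end{equation}
Here $\nu$ is the outer unit normal, $V_t$ is the normal velocity of the boundary, and $H$ is the sum of the principal curvatures. We look for irrotational solutions in which a fixed profile turns about the $x_3$-axis with constant angular velocity $\om$.

Let $\mR_\vartheta$ be the rotation of angle $\vartheta$ about that axis, and let $K(x)=(-x_2,x_1,0)$. By a \emph{shape} we mean a bounded domain whose boundary is a smooth embedded surface diffeomorphic to $\S^2$. If $\Om_t=\mR_{\om t}\Om$, the kinematic condition forces $u=\om\grad(\phi\circ\mR_{-\om t})$, where $\phi$ is the solution with zero mean of
\[
\Delta\phi=0\ \text{ in }\Om,\qquad \pa_\nu\phi=K\cdot\nu\ \text{ on }\pa\Om.
\]
We define
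\begin{equation}\label{def.v}
v:=\grad\phi-K,\qquad
p_\Om:=K\cdot\grad\phi-\tfrac12|\grad\phi|^2=\tfrac12(|K|^2-|v|^2),\qquad
I(\Om):=\int_\Om|\grad\phi|^2.
\end{equation}
By Bernoulli's law the pressure in the rotating frame is $\om^2p_\Om$ plus a constant. Hence \eqref{euler} reduces to
\begin{equation}\label{wave}
H_\Om-\lm p_\Om=c\quad\text{on }\pa\Om,\qquad \lm:=\om^2/\sigma_0,
\end{equation}
for some $c\in\R$. We call such a pair $(\om,\Om)$ a \emph{rotating wave}. Its angular momentum is $\int K\cdot u=\om I(\Om)$. A shape is \emph{normalized} if it has the same volume and barycenter as the unit ball $B$. If $\om I(\Om)=0$, then $H_\Om$ is constant, and $\Om$ is a ball by Alexandrov's theorem \cite{Alex}.

The eigenvalues of the linearization of \eqref{wave} at $B$ form the set
\begin{equation}\label{def.Lambda}
\Lambda:=\{\lm_{\ell,m}:\ell\ge2,\ 1\le m\le\ell\},\qquad
\lm_{\ell,m}:=\frac{\ell(\ell-1)(\ell+2)}{m^2}.
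\end{equation}
Baldi, Julin and La Manna \cite[Section 6]{BJL} obtained a local analytic curve of rotating waves bifurcating from $\lm_{\ell_0,m_0}$. They assume that $\ell_0-m_0$ is even, and that the Diophantine equation $\lm_{\ell,m}=\lm_{\ell_0,m_0}$ has no other solution with $\ell-m$ even. Baldi, La Manna and La Scala \cite{BLL} then proved that an eigenvalue attained by $n$ pairs $(\ell,m)$ produces at least $n$ orbits of waves for each sufficiently small positive angular momentum. They obtain a curve when $n=1$. All these solutions are close to the ball.

The first result of this paper is Theorem \ref{thm:global}. For every $(\ell_0,m_0)$, without arithmetic or parity assumptions, it gives an analytic arc of nonspherical waves starting at $(\lm_{\ell_0,m_0},B)$, and continues it to a global curve. The shapes on the curve are not required to be star-shaped. The curve cannot close up or end at another eigenvalue. Along any sequence going to its end on which $\om$ is bounded, the unit normals fail to be equicontinuous. Even if $\om\to\infty$, the shapes cannot remain in a compact set for the $C^\infty$ topology.

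The second result is Theorem \ref{thm:momentum}, which removes the smallness of the angular momentum from the existence theory: \emph{for every $a\ne0$ there are infinitely many pairwise noncongruent normalized rotating waves with angular momentum $a$.} This range is optimal, because $a=0$ only allows the ball. The waves are long chains of nearly spherical beads joined by thin necks. To reach a prescribed $a$ the number of beads has to be large, so the estimates must be uniform in that number, including those for the flow in the necks.

In summary, we prove:
\begin{itemize}
\item Theorem \ref{thm:global} (a global curve from every eigenvalue);
\item Propositions \ref{prop:compact} and \ref{prop:fast} (compactness at bounded angular velocity, rigidity at large angular velocity);
\item Theorem \ref{thm:momentum} (infinitely many waves for every nonzero angular momentum).
\end{itemize}
We do not determine the limiting shapes of the curves, nor whether $\om$ is bounded on them, nor whether the chains lie on them.

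\medskip

\emph{Related literature.}
For 2-dimensional drops, Moon and Wu \cite{MW} constructed global curves by conformal maps; a closed loop is one of their alternatives. See also \cite{vort} for planar drops with vorticity, and \cite{HTW} for global bifurcation of doubly periodic waves. We use the degree for $S^1$-equivariant gradient maps of Dancer \cite{Dancer} and Rybicki \cite{Ryb1}. The idea of excluding compact continua because all the bifurcation indices have the same sign is taken from Rybicki's work on semilinear equations \cite{Ryb2}.

Drops in \emph{rigid} rotation, for which the nonlocal term $|v|^2$ is absent from \eqref{wave}, were built from spheres and small necks by Kapouleas \cite{Kap} at small angular velocity. Related constructions are in \cite{But} for prescribed mean curvature, and in \cite{dPFM,dPMZ} for Gamow's liquid drop model. Profiles with many bulges also occur for pendent drops \cite{CF}. The use of conformal coordinates and the separate treatment of the low angular modes follow the analysis of Delaunay surfaces in \cite{MP}. Our weighted energy estimates are of Agmon type \cite{Agmon}.

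\section{Notations and variational structure}

We write $\T=\R/2\pi\mathbb Z$, and $A$ for the second fundamental form. Given a shape $\Om$ with boundary $\Sigma$ and a small function $\zeta$ on $\Sigma$, we denote by $\Om_\zeta$ the domain bounded by $\{x+\zeta(x)\nu(x):x\in\Sigma\}$. Shapes converge to $\Om$ if they are eventually of the form $\Om_{\zeta_n}$ with $\zeta_n\to0$ in $C^\infty(\Sigma)$. This topology is metrizable. A family of shapes is analytic if, locally, $\zeta$ is an analytic function of the parameters with values in $C^{2,1/2}(\Sigma)$.

\subsection{The Neumann problem}

The weak formulation of the problem for $\phi$ is
\begin{equation}\label{weak}
\int_\Om v\cdot\grad\eta=0\qquad\forall\eta\in H^1(\Om).
\end{equation}
It shows that a translation of $\Om$ simply translates $v$, and that
\begin{equation}\label{I.formulas}
I(\Om)=\int_\Om K\cdot\grad\phi=2\int_\Om p_\Om=\int_\Om(|K|^2-|v|^2).
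\end{equation}
Suppose that a rigid motion and a dilation by $1/r$ take $x\in\pa\Om$ to the origin and a set $D\subset\Om$ to $\{|y'|<1,\ -1<y_3<f(y')\}$. Suppose also that the graph of $f$ corresponds to a part of $\pa\Om$, with $f(0)=0$, $|f|\le\frac12$ and $\|f\|_{C^{1,\beta}}\le L$. The Schauder estimate for the conormal problem \cite{Lieb}, applied to $y\mapsto\phi(y)-K(x)\cdot y$, gives
\begin{equation}\label{schauder}
\sup|v|+r^\beta[v]_{C^\beta}\le C(L,\beta)\big(r^{-3/2}\|v\|_{L^2(D)}+r\big)
\quad\text{on }D\cap B_{r/2}(x).
\end{equation}
More generally, if $\pa\Om\in C^{k,\beta}$, $k\ge1$, then $v\in C^{k-1,\beta}$, and \eqref{wave} implies $\pa\Om\in C^{k+1,\beta}$. Thus $C^{1,\beta}$ weak solutions of \eqref{wave} are smooth. Uniform $C^{1,\beta}$ bounds, with $\lm$ and $c$ bounded, give uniform bounds of all orders.

\subsection{First and second variation}

Let $F_\lm(\Om):=\Area(\pa\Om)-\frac\lm2I(\Om)$.

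\begin{lemma}\label{lem:var}
Let $\Om$ be a shape.

$(i)$ The pullbacks to $\Sigma$ of $H_{\Om_\zeta}$ and $p_{\Om_\zeta}$ are analytic functions of small $\zeta\in C^{2,1/2}(\Sigma)$, with values in $C^{0,1/2}(\Sigma)$ and $C^{1,1/2}(\Sigma)$ respectively. The function $F_\lm(\Om_\zeta)$ is analytic, and
\begin{equation}\label{first.var}
F_\lm'(\Om)\zeta=\int_\Sigma(H_\Om-\lm p_\Om)\zeta.
\end{equation}

$(ii)$ The linearization $L$ of $H-\lm p$ is a Fredholm operator of index zero. The form $Q(\zeta):=\int_\Sigma\zeta L\zeta$ satisfies, locally uniformly in $(\lm,\Om)$,
\begin{equation}\label{garding}
Q(\zeta)\ge\tfrac12\|\zeta\|_{H^1}^2-C\|\zeta\|_{L^2}^2.
\end{equation}

$(iii)$ For $\Om=B$, the operator $L$ multiplies the spherical harmonics of degree $\ell\ge1$ and order $\pm m$ by $(\ell-1)(\ell+2)-\lm m^2/\ell$.
\end{lemma}

\begin{proof}
Extend $\zeta\nu$ to $\overline\Om$ by a bounded linear operator, and use the resulting diffeomorphism to pull \eqref{weak} back from $\Om_\zeta$ to $\Om$. The coefficients are analytic in $\zeta$ with values in $C^{1,1/2}(\overline\Om)$. Schauder estimates and a Neumann series give the analyticity of the pullback of $\grad\phi$ in that space. The analyticity of $H$ is clear from its local expression. Since
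\[
-\tfrac12I(\Om)=\min_\eta\int_\Om\big(\tfrac12|\grad\eta|^2-K\cdot\grad\eta\big),
\]
with minimizer $\phi$, Hadamard's formula gives \eqref{first.var}.

Differentiating \eqref{weak}, the shape derivative $\dot\phi$ satisfies $\int_\Om\grad\dot\phi\cdot\grad\eta=-\int_\Sigma\zeta\,v\cdot\grad\eta$ for smooth $\eta$. Since $v$ is tangent to $\Sigma$, one has $\|\grad\dot\phi\|_{L^2(\Om)}\le C\|\zeta\|_{H^{1/2}}$. Moreover
\[
L\zeta=-\Delta_\Sigma\zeta-(|A|^2+\lm\pa_\nu p_\Om)\zeta+\lm v\cdot\grad\dot\phi,
\qquad \int_\Sigma\zeta\,v\cdot\grad\dot\phi=-\int_\Om|\grad\dot\phi|^2.
\]
So $L$ is a symmetric compact perturbation of $1-\Delta_\Sigma:C^{2,1/2}\to C^{0,1/2}$, and \eqref{garding} follows by interpolation. For the ball, $\phi=p_B=0$, $v=-K$ and $\pa_\nu\dot\phi=-K\cdot\grad\zeta$, which gives $(iii)$.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $\Om$ be normalized, and let $H_\Om-\lm p_\Om=c+b\cdot x$ on $\pa\Om$, with $b\in\R^3$. Then $b=0$ and
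\begin{equation}\label{virial}
3c|\Om|=2\Area(\pa\Om)-\tfrac52\lm I(\Om).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{I.formulas}, the derivative of $F_\lm$ along the translation in direction $b$ is $-\lm\int_\Om(b_1x_1+b_2x_2)=0$. By \eqref{first.var} it also equals $|b|^2|\Om|$. Identity \eqref{virial} is \eqref{first.var} for dilations, under which $I$ is homogeneous of degree $5$.
\end{proof}

\section{Global branches of rotating waves}

Fix integers $\ell_0\ge2$ and $1\le m_0\le\ell_0$. Let $\Gamma$ be the finite group generated by
\[
\mR_{2\pi/m_0}\qquad\text{and}\qquad \mR_{\pi(\ell_0-m_0)/m_0}\operatorname{diag}(1,1,-1).
\]
It commutes with all $\mR_\vartheta$. The spherical harmonics of degree $\ell$ and order $\pm m_0$ are $\Gamma$-invariant exactly when $\ell-\ell_0$ is even. We measure the $C^1$ regularity of a shape by
\[
r_*(\Om):=\min\{|x-y|:x,y\in\pa\Om,\ |\nu(x)-\nu(y)|\ge\e_0\},
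\]
where $\e_0\in(0,\frac1{10})$ is the absolute constant in Proposition \ref{prop:compact}. For instance, $r_*$ tends to zero when two sheets of the boundary come into contact, or when a neck pinches.

\begin{theorem}\label{thm:global}
There exists a continuous, piecewise analytic curve $(\om_s,\Om_s)$, $s\in[0,\infty)$, of normalized $\Gamma$-invariant rotating waves with $\om_s>0$, such that:

$(i)$ the curve starts at $(\sqrt{\sigma_0\lm_{\ell_0,m_0}},B)$, and every bounded interval contains only finitely many $s$ with $\Om_s=B$;

$(ii)$ $\om_s+1/r_*(\Om_s)\to\infty$ as $s\to\infty$;

$(iii)$ the family $\{\Om_s:s\ge0\}$ is not contained in any compact set of shapes.
\end{theorem}

For small $s$ the boundaries are radial graphs over $\S^2$, so the first arc consists of rotating traveling waves in the sense of \cite{BJL}. We make no claim of local uniqueness, nor of the reflection symmetry in $x_2$ imposed there.

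Let $\mS$ be the set of solutions $(\lm,\Om)$ of \eqref{wave} with $\lm\in\R$ and $\Om$ normalized and $\Gamma$-invariant. The group $\T$ acts on $\mS$ by rotations. Since $\lm_{\ell,m}\ge\ell$, one has
\begin{equation}\label{count}
\#(\Lambda\cap[0,z])\le z^2\qquad\forall z>0.
\end{equation}
We also define the nondecreasing function
\[
n(\lm):=\#\{\ell\ge\max(2,m_0):\ \ell-\ell_0\text{ even},\ \lm_{\ell,m_0}<\lm\}.
\]

\subsection{Reduction to finite dimension}

The shapes do not form a linear space. To apply degree theory, we use finitely many moments as coordinates near a whole compact set of solutions. For an orthogonal representation $V$ of $\T$, we denote by $V_m$, $m\ge0$, its component of frequency $\pm m$.

\begin{lemma}\label{lem:red}
Let $\mC\subset\mS$ be compact and $\T$-invariant. There exist a finite-dimensional orthogonal representation $V$ of $\T$, an open invariant set $U\subset\R\times V$, an invariant analytic function $f(\lm,y)$ on $U$, and an equivariant map $\Om\mapsto M(\Om)\in V$ with $M(B)=0$, such that:

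$(i)$ the map $(\lm,\Om)\mapsto(\lm,M(\Om))$ is a homeomorphism from an open neighborhood of $\mC$ in $\mS$ onto $\{\grad_yf=0\}$, and its inverse is the restriction of an analytic map on $U$;

$(ii)$ if $(\bar\lm,B)\in\mC$ and $\lm\notin\Lambda$ is close to $\bar\lm$, then $D_y^2f(\lm,0)$ is nondegenerate, it is positive on $V_0$, and it has Morse index $2n(\lm)$ on $V_{m_0}$.
\end{lemma}

\begin{proof}
All the functions in this proof are $\Gamma$-invariant. Let $V^d\subset L^2(\R^3)$ consist of the products of $e^{-|x|^2}$ with polynomials of degree at most $d$. The union of these spaces is dense in the invariant part of $L^2(\R^3)$, and its restriction to an invariant surface is dense in the invariant continuous functions. Let $M_d(\Om)$ be the orthogonal projection of $1_\Om-1_B$ onto $V^d$. Then $M_d(\Om_\zeta)$ is analytic in $\zeta$, and $\langle M_d'\zeta,y\rangle=\int_\Sigma\zeta y$ for $y\in V^d$.

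\emph{Step one.} For all large $d$, at every point of $\mC$,
\begin{equation}\label{positive}
Q(\zeta)+d|M_d'\zeta|^2\ge\|\zeta\|_{L^2}^2.
\end{equation}
Otherwise take $d\to\infty$, a convergent sequence in $\mC$, and functions $\zeta_d$ of unit $L^2$ norm violating \eqref{positive}. By \eqref{garding}, they are bounded in $H^1$ and $M_d'\zeta_d\to0$. A subsequence converges in $L^2$ to a function of unit norm on the limit surface which is orthogonal to every $V^d$. This is impossible.

\emph{Step two.} For such $d$, consider the triples $(\lm,\Om,y)$, with $\Om$ normalized and $\Gamma$-invariant and $y\in V^d$, such that
\begin{equation}\label{penal}
H_\Om-\lm p_\Om+d\,(M_d(\Om)-y)=\mathfrak a\quad\text{on }\pa\Om
\end{equation}
for some affine function $\mathfrak a$. We lift $\mC$ to this set by putting $y=M_d(\Om)$. The normalization means that $\int_\Om\mathfrak b=\int_B\mathfrak b$ for all invariant affine $\mathfrak b$. At a point of the lift, the linearization of these equations with respect to $(\Om,\mathfrak a)$ is
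\[
(\zeta,\dot{\mathfrak a})\mapsto\Big(L\zeta+dM_d'\zeta-\dot{\mathfrak a},\ \ \mathfrak b\mapsto\int_\Sigma\zeta\mathfrak b\Big).
\]
It has index zero, and it is injective, as one sees by testing with $\zeta$ and using \eqref{positive}. By the analytic implicit function theorem and elliptic regularity, the projection $(\lm,\Om,y)\mapsto(\lm,y)$ is a local homeomorphism near the lift, with analytic local inverses.

\emph{Step three.} In particular, $(\lm,M_d)$ is locally injective on $\mC$. Hence the pairs of distinct points of $\mC$ having the same $(\lm,M_d)$ form a compact set. These sets decrease with $d$, and by density their intersection is empty. So one of them is empty. Fix that $d$, and put $V=V^d$, $M=M_d$.

A local homeomorphism which is injective on a compact set is injective on a neighborhood of it, which here can be taken $\T$-invariant. We obtain an equivariant analytic family $\Om(\lm,y)$ of solutions of \eqref{penal} on an open invariant set $U$. Define
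\[
f(\lm,y):=F_\lm(\Om)+\tfrac d2|M(\Om)-y|^2,\qquad \Om=\Om(\lm,y).
\]
By \eqref{first.var}, \eqref{penal} and the normalization, $\grad_yf=d(y-M(\Om))$. Together with Lemma \ref{lem:mult}, this proves $(i)$.

\emph{Step four.} At $(\lm,B)$, consider the form $G(\zeta,y)=Q(\zeta)+d|M'\zeta-y|^2$, where $\zeta$ only contains harmonics of degree $\ell\ge2$. For $\lm$ near $\bar\lm$ it is coercive in $\zeta$, by \eqref{garding} and \eqref{positive}. Differentiating \eqref{penal} gives $D_y^2f(\lm,0)[y,y]=\min_\zeta G(\zeta,y)$. On the other hand, $Q(\zeta)=\min_yG(\zeta,y)$. Completing the square in the two ways, we see that $D_y^2f(\lm,0)$ and $Q$ have the same index and nullity at each frequency. Now $(ii)$ follows from Lemma \ref{lem:var}$(iii)$.
\end{proof}

\subsection{Exclusion of compact continua}

Define
\[
\mS^*:=\mS\setminus\{(\lm,B):\lm\notin\Lambda\}.
\]
If $\lm\notin\Lambda$, Lemma \ref{lem:red} for $\mC=\{(\lm,B)\}$ and the implicit function theorem show that all solutions near $(\lm,B)$ have $\Om=B$. Hence $\mS^*$ is closed in $\mS$.

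Applied to single orbits, Lemma \ref{lem:red} identifies $\mS^*$ locally with a locally compact semianalytic set. Semianalytic sets are locally connected by finite chains of analytic arcs, by the triangulation theorem and the Puiseux parametrization of curves \cite{BM,Loj}. Therefore the components of $\mS^*$ are open in $\mS^*$, and any two points of a connected open subset are joined in it by such a chain.

We use the component of the $S^1$-equivariant gradient degree corresponding to the subgroup $\mathbb Z_{m_0}$; see \cite{Ryb1} and \cite[Section 3]{BG}. Let $f$ be an invariant $C^2$ function on an open invariant subset of $V$. Let $Z$ be a compact invariant set of critical points, relatively open in the critical set. The degree is an integer $\deg(f,Z)$ which, with a suitable sign convention, has the following properties.
\begin{itemize}
\item[(D1)] It is additive on disjoint unions, and it vanishes for $Z=\emptyset$.
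\item[(D2)] If $f_\lm$ is a continuous family in $C^2(\overline O)$, where $O$ is bounded, open and invariant, and no $f_\lm$ has critical points on $\pa O$, then the degree of the critical set of $f_\lm$ in $O$ is independent of $\lm$.
\item[(D3)] If $0$ is a nondegenerate critical point, with Morse index $i_m$ on $V_m$, then $\deg(f,\{0\})=(-1)^{i_0}i_{m_0}/2$.
\end{itemize}

\begin{proposition}\label{prop:noncompact}
The component $\mC$ of $\mS^*$ containing $(\lm_{\ell_0,m_0},B)$ is contained in $\{\lm>0\}$ and is not compact.
\end{proposition}

\begin{proof}
By Alexandrov's theorem, $\mS^*$ has no point with $\lm=0$. This proves the first claim.

The set $\mC$ is $\T$-invariant, because $\T$ is connected. Suppose that it is compact, and identify it with its image under the map of Lemma \ref{lem:red}. For $\lm\notin\Lambda$, the slice $\mC_\lm$ is compact and relatively open in the critical set of $f(\lm,\cdot)$. Let $D(\lm)$ be its degree. By (D1), $D(\lm)=0$ for large $|\lm|$.

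Let $\bar\lm\in\R$. If $(\bar\lm,B)\notin\mC$, the part of $\mC$ over a small open interval around $\bar\lm$ is open in $\mS$. By compactness, a small invariant neighborhood $O$ of $\mC_{\bar\lm}$ isolates $\mC_\lm$ for all $\lm$ near $\bar\lm$. By (D2), $D$ is constant near $\bar\lm$.

If $(\bar\lm,B)\in\mC$, the same argument applies to $\mC_\lm\cup\{0\}$. By (D1), (D3) and Lemma \ref{lem:red}$(ii)$, the sum $D(\lm)+n(\lm)$ is then constant for $\lm\ne\bar\lm$ near $\bar\lm$.

Thus $D$ is nonincreasing, and it has a strictly negative jump at $\lm_{\ell_0,m_0}$. This contradicts its vanishing for large $|\lm|$.
\end{proof}

\subsection{Bounded angular velocities}

\begin{proposition}\label{prop:compact}
There is an absolute constant $\e_0\in(0,\frac1{10})$ such that, for all $\bar\lm,r>0$, the set $\{(\lm,\Om)\in\mS:0\le\lm\le\bar\lm,\ r_*(\Om)\ge r\}$ is compact.
\end{proposition}

\begin{proof}
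Let $x\in\pa\Om$. A segment in $B_r(x)$ with direction $\nu(x)$ can cross $\pa\Om$ only outwards, hence at most once. So $\Om\cap B_{r/2}(x)$ is the subgraph of a function with slope at most $2\e_0$, and it fills a fixed fraction of that ball. Since $|\Om|=|B|$, a bounded number of these balls covers the connected surface $\pa\Om$. Hence its area and diameter are bounded, and $\Om$ lies in a fixed ball. By \eqref{I.formulas} and \eqref{virial}, $I(\Om)$ and $c$ are bounded too.

It is now enough to bound $\kappa:=\max_{\pa\Om}(|A|+\lm|v|^2)$, because elliptic regularity then bounds all the derivatives of the local graphs. The components of $v$ are harmonic, so $\lm|v|^2\le\kappa$ in $\Om$.

Suppose that $\kappa\to\infty$ along a sequence. Dilate by $\kappa$ about a maximum point, and put $\tilde v=(\lm/\kappa)^{1/2}v$. On arbitrarily large discs the dilated surface is the graph of a function $h$ with $h(0)=0$, $|\grad h|\le2\e_0$ and $|D^2h|\le2$. Its mean curvature is
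\[
\tilde H=-\tfrac12|\tilde v|^2+\kappa^{-1}\big(c+\tfrac\lm2|K|^2\big),
\]
where the last term tends to zero in $C^1$. By \eqref{schauder}, $\tilde v$ is eventually bounded in $C^{1/2}$ near the origin by an absolute constant. By Schauder estimates, the same holds for $h$ in $C^{2,1/2}$. Interpolation gives $|D^2h(0)|\le C\e_0^{1/3}$, with $C$ absolute. Hence
\[
1=|\tilde A(0)|+|\tilde v(0)|^2\le|\tilde A(0)|+2|\tilde H(0)|+o(1)\le C\e_0^{1/3}+o(1),
\]
which is false if $\e_0$ is small enough.
\end{proof}

\subsection{Large angular velocities}

\begin{proposition}\label{prop:fast}
Let $(\lm_n,\Om_n)\in\mS$, with $\Om_n\ne B$ and $\lm_n\to\infty$. Assume that $\Om_n$ converges to a shape. Then the limit is $B$, and $\operatorname{dist}(\lm_n,\Lambda)=O(\lm_n^{-j})$ for every $j$.
\end{proposition}

\begin{proof}
We omit the index $n$; the constants do not depend on it. Put $e:=I(\Om)^{1/2}$, which is positive because $\Om\ne B$.

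\emph{Step one: $e\to0$.} The operator $K\cdot\grad$ preserves harmonic functions, so $p_\Om$ is superharmonic. Hence $c+\lm p_\Om\ge\min H_\Om$ in $\Om$. Integrating, and using \eqref{I.formulas} and \eqref{virial}, we get
\[
\lm e^2\le2\Area(\pa\Om)-3|\Om|\min H_\Om\le C.
\]

\emph{Step two: $e=O(\lm^{-j})$ for every $j$.} Fix $\eta\in(0,\frac14)$ and put $\e:=e^{1-\eta}$. Since $\phi$ is bounded in every $C^k(\overline\Om)$, interpolation gives $\|\grad\phi\|_{C^2}\le C\e$. Thus $\xi:=K\cdot\nu=\pa_\nu\phi$ satisfies $\|\xi\|_{C^2(\Sigma)}\le C\e$.

The function $\psi:=\lm K\cdot\grad\phi$ is harmonic, with boundary values $H_\Om-c+\frac\lm2|\grad\phi|^2$. Therefore
\begin{equation}\label{grad.psi}
|\grad\psi|\le C(1+\lm\e^2)\quad\text{in }\Om.
\end{equation}
Since rotations preserve the mean curvature, $K\cdot\grad_\Sigma H_\Om=(\Delta_\Sigma+|A|^2)\xi=O(\e)$. Hence, on $\Sigma$,
\[
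K\cdot\grad\psi=K\cdot\grad_\Sigma H_\Om+\tfrac\lm2K\cdot\grad_\Sigma|\grad\phi|^2+\xi\,\pa_\nu\psi=O(\e+\lm\e^2).
\]
By the maximum principle, this bound holds in all of $\Om$.

Let $\Om^*$ be the union of the rotation orbits contained in $\Om$. The function $\psi$ has zero mean on each of them. Hence $\int_{\Om^*}\psi=0$, and $|\psi|\le C(\e+\lm\e^2)$ on $\Om^*$. In a fixed tubular neighborhood of $\Sigma$, the derivative along $K$ of the signed distance from $\Sigma$ equals the value of $\xi$ at the nearest boundary point. So $\Om\setminus\Om^*$ lies within distance $C\e$ from $\Sigma$. By \eqref{grad.psi}, the bound for $|\psi|$ extends to $\Om$, and
\[
\lm e^2=\int_\Om\psi=\int_{\Om\setminus\Om^*}\psi\le C\e^2+C\lm\e^3.
\]
Since $\e^3=o(e^2)$, we deduce that $\lm\le Ce^{-2\eta}$. As $\eta$ is arbitrarily small, the claim follows.

\emph{Step three.} By \eqref{wave}, $\|H_\Om-c\|_{L^\infty}\le C\lm\e=O(\lm^{-j})$ for every $j$. So the limit shape is $B$, and $\Om=B_h$ is the normal graph of a function $h\ne0$ tending to zero in $C^\infty(\S^2)$. By the normalization, the components of $h$ of degree $0$ and $1$ are $O(\|h\|_{L^2}^2)$. By Lemma \ref{lem:var}$(i)$ and interpolation, the remainders in the first order Taylor expansions of $H$ and $p$ at $B$ are bounded by $C\|h\|_{C^3}^2\le C\|h\|_{L^2}^{3/2}$.

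Projecting the expansion of $H$ on the degrees $\ell\ge2$ gives $\|h\|_{L^2}\le C\|H_\Om-c\|_{L^\infty}=O(\lm^{-j})$. Projecting \eqref{wave} in the same way gives
\[
\min_{\ell\ge2,\ 0\le m\le\ell}\big|(\ell-1)(\ell+2)-\lm m^2/\ell\big|\le C\lm\|h\|_{L^2}^{1/2}.
\]
The right-hand side is $O(\lm^{-j})$ for every $j$. So the minimum is eventually attained with $m\ne0$, where it equals $(\ell-1)(\ell+2)|1-\lm/\lm_{\ell,m}|$. This proves the proposition.
\end{proof}

\subsection{Construction of the curve}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The component $\mC$ in Proposition \ref{prop:noncompact} is connected, locally connected, locally compact, metrizable and not compact. Such a space has an end: there are an exhaustion by compact sets $\mC^j$ and nonempty components $U_1\supset U_2\supset\cdots$ of the sets $\mC\setminus\mC^j$. Choose distinct points $z_j\in U_j$, different from $(\lm_{\ell_0,m_0},B)$. Join $(\lm_{\ell_0,m_0},B)$ to $z_1$ in $\mC$, and $z_j$ to $z_{j+1}$ in $U_j$, by finite chains of nonconstant analytic arcs. This gives a curve $(\lm_s,\Om_s)$ which eventually leaves every compact subset of $\mC$. Put $\om_s=\sqrt{\sigma_0\lm_s}$.

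If $\Om_s=B$ for infinitely many $s$ on one arc, then by analyticity that arc lies in the discrete set $\Lambda\times\{B\}$, and it is constant. This proves $(i)$. Since $\mC$ is closed in $\mS$, Proposition \ref{prop:compact} gives $(ii)$.

Suppose that $(iii)$ fails. Then $r_*(\Om_s)$ is bounded away from zero, and $\lm_s\to\infty$ by $(ii)$. By \eqref{count}, each interval $[n,2n]$ contains a point at distance at least $1/(10n)$ from $\Lambda$. For large $n$, this point equals $\lm_{s_n}$ for some $s_n$, and $\Om_{s_n}\ne B$ by the definition of $\mS^*$. A convergent subsequence of $\Om_{s_n}$ contradicts Proposition \ref{prop:fast}.
\end{proof}

\section{Rotating waves with prescribed angular momentum}

\begin{theorem}\label{thm:momentum}
Let $\sigma_0>0$ and $a\in\R\setminus\{0\}$. For every sufficiently large integer $N$ there exists a normalized rotating wave $(\om_N,\Om_N)$ with angular momentum $\om_NI(\Om_N)=a$. The shape $\Om_N$ is symmetric with respect to the three coordinate planes and, as $N\to\infty$,
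\[
\operatorname{diam}\Om_N=(2+o(1))N^{2/3},\qquad
\om_N=\Big(\frac{9a}{4\pi}+o(1)\Big)N^{-4/3}.
\]
In particular, infinitely many of these waves are pairwise noncongruent.
\end{theorem}

We solve \eqref{wave} with $c=2$ near a chain of $N$ unit balls along the $x_1$-axis, and we rescale at the end. The boundary is a normal graph over a surface of revolution, and this surface is itself one of the unknowns.

\emph{Notation.} In this section $\lm_N$ is a number in $[2N^{-4},\frac12N^{-3}]$, to be fixed later, and
\begin{equation}\label{param}
\tfrac12\lm_N\le\lm\le2\lm_N,\qquad \tfrac12N\le b\le2N,\qquad
\delta:=\lm_NN^{1/2},\qquad \mu(t):=(1+e^{-t})^{-5/4}.
\end{equation}
The variable $t$ is a curve parameter. The positive constants $C,c_0$ are absolute and may change from line to line. The integer $N$ is large, and $o(1)$ refers to $N\to\infty$, uniformly in all the other data.

\subsection{The surface of revolution}

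Let $g:\R\to\R$ be a Lipschitz function with
\begin{equation}\label{g.bound}
|g|\le\delta\mu,\qquad |g'|\le\delta\mu.
\end{equation}
Put $k(X):=2+\frac\lm2(b-X)_+^2$, so that $k=2+O(N^{-1})$ for $X\ge-1$. Consider the system
\begin{equation}\label{ode}
X'=R\cos\alpha,\qquad R'=R\sin\alpha,\qquad \alpha'=\cos\alpha-k(X)R-g/R.
\end{equation}
For $k=2$ and $g=0$ it is solved by the profile of a unit sphere,
\[
X_0=1+\tanh t,\qquad R_0=1/\cosh t,\qquad \alpha_0=-\arctan(\sinh t).
\]

\begin{lemma}\label{lem:ode}
System \eqref{ode} has a unique solution such that
\begin{equation}\label{tip}
|X-X_0|+|\log(R/R_0)|+|\alpha-\alpha_0|\le CN^{-1}e^{t/4}\qquad\text{for }t\le3.
\end{equation}
It exists beyond the first $N$ zeros $t_1<\dots<t_N=:T$ of $\alpha$. These zeros are simple, and they are alternately maxima of $R$, with $R=1+o(1)$, and minima, with $R=o(1)$. With $t_0=-\infty$, one has
\begin{equation}\label{beads}
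\int_{t_j}^{t_{j+1}}X'=1+o(1),\qquad \int_{t_j}^{t_{j+1}}R^2X'=\tfrac23+o(1),\qquad 0\le j<N.
\end{equation}
Moreover $R\ge X'\ge\lm N/10$ on $[-2,T]$, and on $(-\infty,T]$ one has
\begin{equation}\label{q.bound}
R\le1+o(1),\qquad |\alpha''|\le C,\qquad q:=\cos^2\alpha+(\alpha')^2\le2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The vector $Y=(X-X_0,\log(R/R_0),\alpha-\alpha_0)$ satisfies
\[
Y'=\big(\operatorname{diag}(0,0,-1)+O(e^t)\big)Y+O(|Y|^2)+O(N^{-1}e^{t/4}),\qquad t\le3.
\]
The last two terms have Lipschitz constants $O(|Y|)$ and $O(N^{-1})$ with respect to $Y$, and the forward propagator of the linear part is bounded. So Duhamel's formula from $-\infty$ defines a contraction on a ball of radius $C/N$ for the norm $\sup e^{-t/4}|Y|$. This proves \eqref{tip}. It also shows that $\alpha$ has exactly one zero $t_1=o(1)$ in $(-\infty,3]$, and it gives all the claims for $t\le t_1$.

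To continue the solution, we use the flux $\tau:=R\cos\alpha-\frac12kR^2$. By \eqref{ode},
\begin{equation}\label{flux}
\tau'=g\sin\alpha+\tfrac\lm2(b-X)_+R^2X',\qquad \tau(-\infty)=0.
\end{equation}
Hence $\tau(t_1)=(\frac13+o(1))\lm b\ge\lm N/7$. Let $J$ be the maximal interval starting at $t_1$ on which the solution exists and $\lm N/10<\tau<N^{-1/2}$. On $J$,
\begin{equation}\label{cos}
\cos\alpha=\frac\tau R+\frac{kR}2,\qquad \alpha'=\frac\tau R-\frac{kR}2-\frac gR.
\end{equation}
The first identity gives $|\alpha|<\pi/2$ and $\tau\le X'\le R\le1$. In particular, $J$ can end only when $\tau$ reaches one of its two bounds. Also $(|g|+|g'|)/R\le CN^{-1/2}$, and the product of $\tau/R$ and $kR/2$ is $o(1)$. Therefore
\begin{equation}\label{alpha.prime}
(\alpha')^2=\cos^2\alpha+o(1)\quad\text{on }J.
\end{equation}
This, and differentiation of \eqref{ode}, give \eqref{q.bound} on $J$. By \eqref{cos}, at a zero of $\alpha$ the pair $(R,\alpha')$ is either $(1,-1)+o(1)$ or $(0,1)+o(1)$. So the zeros are simple and the two types alternate.

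By \eqref{alpha.prime}, $|\alpha'|\ge\frac13$ wherever $|\alpha|\le\pi/3$. Hence $|R'/R|\ge\frac12$ except within distance $\pi$ from a zero of $\alpha$ or from the end of $J$. On an interval without zeros, $R$ is monotone with values in $[\lm N/10,1]$. So such an interval has length at most $C\log N$.

For the same reason, $R(t)\le Ce^{-|t-t_j|/2}$ on the two intervals of monotonicity adjacent to a maximum $t_j$. By continuous dependence, $(R,\alpha)(t_j+\cdot)$ tends to $(R_0,\alpha_0)$ in $C^1_{loc}$. Now $X'=\tau+kR^2/2$ and $\tau\log N=o(1)$, while $\int_0^\infty R_0^2=1$ and $\int_0^\infty R_0^4=\frac23$. Dominated convergence gives \eqref{beads} whenever $t_{j+1}\in J$.

Finally, let $t\in J$, and suppose that $\alpha$ has exactly $j\le N$ zeros in $[t_1,t]$. Then $t-t_1\le Cj\log N$. On the first $\min(j-1,\lfloor N/5\rfloor)$ intervals between these zeros, $b-X\ge N/4$. Since $\delta\log N=o(\lm N)$, formulas \eqref{flux} and \eqref{beads} give
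\[
\frac{\lm N}8\le\frac{\lm N}7+c_0\lm N(j-1)-Cj\delta\log N\le\tau(t)\le C\lm N^2\le\frac CN.
\]
Thus $J$ does not end before, or at, the $N$-th zero.
\end{proof}

We discard the solution for $t>T$, and we extend $R$ evenly, and $\alpha$ and $X-X(T)$ oddly, about $T$. Then $\alpha\in W^{2,\infty}(\R)$. On $\R\times\T$ we define
\[
P:=(X-X(T),\,R\cos\theta,\,R\sin\theta),\qquad
\nu_0:=(-\sin\alpha,\,\cos\alpha\cos\theta,\,\cos\alpha\sin\theta).
\]
The function $R$ is strictly monotone on $(-\infty,-1]$ and on $[2T+1,\infty)$, and $X$ is strictly increasing on $[-2,2T+2]$. By \eqref{tip}, if two parameters do not lie in a common one of these three intervals, their values of $X$ differ by at least $c_0$. Hence $P$, completed by its two tips, bounds a solid of revolution $\Om^0$.

The outer normal is $\nu_0$, the metric is $R^2(dt^2+d\theta^2)$, and the principal curvatures are $-\alpha'/R$ and $\cos\alpha/R$. Thus $R^2|A|^2=q$, and the mean curvature $H_0$ satisfies
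\begin{equation}\label{H0}
R^2H_0=R^2k(X)+g\qquad\text{for }t\le T.
\end{equation}
The weight $\mu_T(t):=\mu(t)\mu(2T-t)$ satisfies
\begin{equation}\label{weight}
|\mu_T'|\le\tfrac54\mu_T,\qquad R^2\le C\mu_T,\qquad \delta\mu_T\le CN^{-1/2}R.
\end{equation}

\subsection{The perturbed surface}

Let $Z_t:=(t-1,t+1)\times\T$. Let $\zeta$ be a function on $\R\times\T$ with
\begin{equation}\label{zeta.bound}
\zeta(t,\theta)=\zeta(-t,\theta)=\zeta(t,-\theta)=\zeta(t,\theta+\pi),\qquad
\sup_t\|\zeta\|_{W^{2,4}(Z_t)}\le\delta.
\end{equation}
Put $w(t,\theta):=\mu_T(t)\zeta(t-T,\theta)$ and $W:=w\nu_0$. By Sobolev embedding, $\|W\|_{C^{1,1/2}(Z_t)}\le C\delta\mu_T(t)$.

\begin{lemma}\label{lem:surface}
The map $P+W$, completed by the two tips, parametrizes an embedded $C^{1,1/4}$ sphere. It bounds a domain $\Om=\Psi(\Om^0)$, where $\Psi:\R^3\to\R^3$ commutes with the coordinate reflections and $\Psi-\mathrm{id}$ has Lipschitz constant at most $CN^{-1/2}$. Its mean curvature satisfies
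\begin{equation}\label{H.exp}
R^2H=R^2H_0-\Delta w-qw+E,\qquad \|E\|_{L^4(Z_t)}\le C\lm\mu_T(t),
\end{equation}
where $\Delta=\pa_t^2+\pa_\theta^2$.
\end{lemma}

\begin{proof}
For two points $P=P(t,\theta)$ and $\tilde P=P(\tilde t,\tilde\theta)$ one has
\[
|P-\tilde P|^2=(X-\tilde X)^2+(R-\tilde R)^2+R\tilde R\,|e^{i\theta}-e^{i\tilde\theta}|^2.
\]
Join them by an arc of the smaller of the two parallels and an arc of meridian. On the parallel, $|\pa_\theta W|\le CN^{-1/2}R$ by \eqref{weight}. On the meridian, $|\pa_tW|\le CN^{-1/2}|R'|$ in the two unbounded intervals considered above, and $|\pa_tW|\le CN^{-1/2}X'$ in $[-2,2T+2]$. If $t,\tilde t$ are not in a common one of these intervals, then $|P-\tilde P|\ge c_0$, while $|W|\le C\delta$.

So $W$, as a function on $\pa\Om^0$, has Euclidean Lipschitz constant at most $CN^{-1/2}$. Extend it to $\R^3$ by Kirszbraun's theorem, and average the extension over the reflection group. Adding the identity gives a bi-Lipschitz homeomorphism $\Psi$ with the stated properties.

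By \eqref{weight}, $P+W$ is a $C^{1,1/2}$ immersion. Let $P_0$ be the parametrization of the unit sphere given by $(X_0,R_0)$, with the same tip as $P$. By \eqref{ode} and \eqref{tip}, the $C^{1,1/2}(Z_t)$ norm of $P+W-P_0$ is $O(N^{-1}e^{5t/4})$ for $t\le2$. In the stereographic variable $e^{t+i\theta}$, this difference is therefore $O(N^{-1})$ in $C^{1,1/4}$, up to and including the tip.

The mean curvature of an immersion is smooth in its first derivatives and linear in its second derivatives. Its linearization at $P$ in the direction $w\nu_0$ is the Jacobi operator $-R^{-2}(\Delta+q)w$. At a given point, dilate by $1/R$. The first derivatives of $P$ become orthonormal, and the derivatives of $P$ and $\nu_0$ of order one and two are bounded. Taylor's formula gives
\[
|E|\le CR^{-1}(|w|+|\grad w|)(|w|+|\grad w|+|\grad^2w|).
\]
Hence $\|E\|_{L^4(Z_t)}\le CN^{-1/2}\delta\mu_T(t)\le C\lm\mu_T(t)$, by \eqref{weight}.
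\end{proof}

\subsection{Estimate of the velocity}

\begin{lemma}\label{lem:velocity}
Let $\Om$ be the domain in Lemma \ref{lem:surface}, and let $v$ be defined by \eqref{def.v}. Then
\begin{equation}\label{v.bound}
R^2|v(P+W)|^2\le C\mu_T,
\end{equation}
\begin{equation}\label{vol.I}
|\Om|=(1+o(1))N|B|,\qquad I(\Om)=(1+o(1))\frac{4\pi}9N^3.
\end{equation}
\end{lemma}

\begin{proof}
Write $v=\grad\chi+G$, where $\chi:=\phi-x_1x_2$ and $G:=(2x_2,0,0)$. By symmetry, $\chi$ is odd in $x_2$. Let $\rho$ be the distance from the $x_1$-axis; note that $\rho\le2$ on $\Om$.

A function on $\Om^0$ which is odd in $x_2$ has zero mean on every circle around that axis. So Wirtinger's inequality gives $\int\psi^2/\rho^2\le\int|\grad\psi|^2$ on $\Om^0$. The map $\Psi$ preserves the axis and the parity, and it distorts distances by a factor $1+o(1)$. Therefore
\begin{equation}\label{hardy}
\int_\Om\frac{\psi^2}{\rho^2}\le2\int_\Om|\grad\psi|^2\qquad\text{for all }\psi\in H^1(\Om)\text{ odd in }x_2.
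\end{equation}
Given $\bar x\in\pa\Om$ and $r\in(0,1]$, put
\[
\ph:=-\tfrac12\log(\rho+r)-\tfrac18|x_1-\bar x_1|,\qquad \psi:=e^\ph\chi.
\]
Testing \eqref{weak} with $e^{2\ph}\chi$ gives
\[
\int_\Om\big(|\grad\psi|^2-|\grad\ph|^2\psi^2\big)=-\int_\Om e^\ph G\cdot(\grad\psi+\psi\grad\ph).
\]
Since $|\grad\ph|^2\le\frac5{16}\rho^{-2}$, inequality \eqref{hardy} gives $\int|\grad\ph|^2\psi^2\le\frac58\int|\grad\psi|^2$. It follows that
\begin{equation}\label{weighted.v}
\|e^\ph v\|_{L^2(\Om)}\le C\|e^\ph G\|_{L^2(\Om)}\le C.
\end{equation}

Let $\bar x=(P+W)(t,\theta)$. If $t\le0$ or $t\ge2T$, then near $\bar x$ the domain is $C^{1,1/4}$-close to a unit ball. Estimates \eqref{schauder} and \eqref{weighted.v}, with $r=c_0$, give $|v(\bar x)|\le C$, and \eqref{v.bound} follows from \eqref{weight}.

Now let $0\le t\le2T$. After dilation by $1/R(t)$, the piece of the surface with parameters near $(t,\theta)$ is a graph with bounded $C^{1,1/4}$ norm. Moreover, the inner normal segments of length $c_0R$ from the corresponding piece of $\pa\Om^0$ lie in $\Om^0$. Indeed, such a segment moves towards the axis, and along the axis it moves in the direction in which $R$ increases. So it stays in $\Om^0$ unless it passes the abscissa of a maximum of $R$. In that case it starts near the maximum, where $\pa\Om^0$ is $C^2$-close to a unit sphere, and the conclusion holds as well.

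Applying $\Psi$, we see that \eqref{schauder} can be used at $\bar x$ with $r=c_0R(t)$. On the corresponding set $D$ one has $e^{2\ph}\ge c_0/r$. By \eqref{weighted.v}, $\|v\|_{L^2(D)}\le Cr^{1/2}$, whence $|v(\bar x)|\le C/R(t)$. Since $\mu_T\ge c_0$ on $[0,2T]$, this completes the proof of \eqref{v.bound}.

By \eqref{beads}, $\Om^0$ consists of $2N$ consecutive pieces of length $1+o(1)$ and volume $\frac{2\pi}3+o(1)$. By the properties of $\Psi$, this gives the formula for $|\Om|$, and $\int_\Om|K|^2=(1+o(1))\frac{4\pi}9N^3$. Testing \eqref{weak} with $\chi$ gives $\int_\Om|v|^2\le\int_\Om|G|^2\le CN$. The formula for $I(\Om)$ now follows from \eqref{I.formulas}.
\end{proof}

\subsection{The fixed point argument}

We denote by $\langle w\rangle(t)$ the mean of $w(t,\cdot)$ over $\T$.

\begin{lemma}\label{lem:linear}
Let $h$ be $\pi$-periodic in $\theta$, with $\|h\|_{L^4(Z_t)}\le\mu_T(t)$ for all $t$. Then the equation
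\[
-\Delta\hat w-q\hat w+4\langle\hat w\rangle=h
\]
has a unique solution $\hat w\in H^1(\R\times\T)$ which is $\pi$-periodic in $\theta$. It satisfies $\|\hat w\|_{W^{2,4}(Z_t)}\le C\mu_T(t)$.
\end{lemma}

\begin{proof}
For $\pi$-periodic functions, $\int_\T((\pa_\theta\psi)^2+4\langle\psi\rangle^2)\ge4\int_\T\psi^2$. By \eqref{q.bound},
\[
\int_{\R\times\T}\big(|\grad\psi|^2-q\psi^2+4\langle\psi\rangle^2\big)\ge(2-o(1))\int_{\R\times\T}\psi^2.
\]
Hence the form is coercive on $H^1$, and the Lax-Milgram theorem applies, because $h\in L^2$. Fix $\bar t$, put $\ph=-\frac43|t-\bar t|$, and test the equation with $e^{2\ph}\hat w$. Since $(\frac43)^2<2$, we get $\|e^\ph\hat w\|_{L^2}\le C\|e^\ph h\|_{L^2}$. Since $\frac43>\frac54$, the first inequality in \eqref{weight} bounds the last norm by $C\mu_T(\bar t)$. Interior $W^{2,4}$ estimates conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:momentum}]
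We fix
\[
\lm_N:=\frac{a^2}{\sigma_0}\Big(\frac9{4\pi}\Big)^2N^{-11/3},
\]
which belongs to $[2N^{-4},\frac12N^{-3}]$ for large $N$. Let $\mB$ be the set of all $(g,\zeta,b,\lm)$ satisfying \eqref{param}, \eqref{g.bound} and \eqref{zeta.bound}. It is convex, and it is compact for locally uniform convergence.

\emph{Definition of the map.} Given an element of $\mB$, construct $P,w,\Om$ as above. With $x=P+W$, put
\[
S:=\tfrac\lm2R^2\big(x_1^2+x_2^2-P_1^2-|v(x)|^2\big).
\]
One has $|x_1^2-P_1^2|\le CN\delta\le C$. Hence $|S|\le C\lm\mu_T$, by \eqref{weight} and \eqref{v.bound}. Let $\hat w$ be the solution of
\begin{equation}\label{hat.w}
-\Delta\hat w-q\hat w+4\langle\hat w\rangle=S-E
\end{equation}
given by Lemma \ref{lem:linear}. It satisfies $\|\hat w\|_{W^{2,4}(Z_t)}\le C\lm\mu_T(t)$, and by uniqueness it has the symmetries of $w$. With $r:=(|B|/|\Om|)^{1/3}$, define
\[
\hat g:=4\langle\hat w\rangle,\qquad
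\hat\zeta(t,\theta):=\frac{\hat w(t+T,\theta)}{\mu_T(t+T)},\qquad
\hat b:=X(T),\qquad
\hat\lm:=\frac{a^2}{\sigma_0r^7I(\Om)^2}.
\]
Since $\lm=o(\delta)$, the functions $\hat g$ and $\hat\zeta$ satisfy \eqref{g.bound} and \eqref{zeta.bound}. By \eqref{beads} and \eqref{vol.I}, $\hat b=(1+o(1))N$ and $\hat\lm=(1+o(1))\lm_N$. So, for large $N$, we have a map of $\mB$ into itself.

\emph{Continuity.} Fix $N$ and take a convergent sequence in $\mB$. The solutions of \eqref{ode} converge in $C^1_{loc}$, by the Arzel\`a-Ascoli theorem and the uniqueness in Lemma \ref{lem:ode}. The numbers $T$ converge because the zeros of $\alpha$ are simple. Hence $P+W$ converges in $C^1_{loc}$ and weakly in $W^{2,4}_{loc}$. Since the mean curvature is linear in the second derivatives, $E$ converges weakly in $L^4_{loc}$.

By the uniform bounds at the tips, the closed surfaces converge in $C^{1,1/8}$. Hence $|\Om|$ and $I(\Om)$ converge and $v(P+W)$ converges uniformly, by \eqref{schauder} and the uniqueness for \eqref{weak}. Every limit point of the functions $\hat w$ is therefore an $H^1$ solution of the limit equation \eqref{hat.w}. That solution is unique, so the map is continuous.

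\emph{Conclusion.} By the Schauder-Tychonoff theorem the map has a fixed point. There $\hat w=w$, $g=4\langle w\rangle$ and $b=X(T)$, so that $k(X)=2+\frac\lm2P_1^2$ for $t\le T$. By \eqref{H0}, \eqref{H.exp} and \eqref{hat.w},
\[
R^2H=R^2k(X)+S=R^2(2+\lm p_\Om)
\]
for $t\le T$, and by symmetry for all $t$. Thus \eqref{wave} holds weakly away from the two tips. Near a tip the surface is a $C^1$ graph, and the equation is in divergence form with bounded flux and bounded right-hand side. A cut-off argument shows that it holds weakly across the tip. By elliptic regularity, $\Om$ is a smooth shape.

The shape $\Om_N:=r\Om$ is normalized, and it solves \eqref{wave} with $\lm r^{-3}$ in place of $\lm$. Let $\om_N$ have the sign of $a$, with $\om_N^2=\sigma_0\lm r^{-3}$. Since $I(\Om_N)=r^5I(\Om)$, the identity $\lm=\hat\lm$ says that $\om_NI(\Om_N)=a$. The asymptotic formulas follow from \eqref{vol.I} and $\operatorname{diam}\Om=(2+o(1))N$.
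\end{proof}

\begin{remark}
One can prescribe the angular velocity instead. For every sufficiently small $\om\ne0$ there is a large $N$ such that $\lm_N:=\om^2/(\sigma_0N)$ lies in $[2N^{-4},\frac12N^{-3}]$. The same proof, with $\hat\lm:=r^3\om^2/\sigma_0$, then gives a nonspherical normalized rotating wave with angular velocity exactly $\om$. By contrast, all the eigenvalues in \eqref{def.Lambda} correspond to $\om^2\ge2\sigma_0$.
\end{remark}

\end{document}
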